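\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\inv}{^{-1}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Stab}{\operatorname{Stab}}

\begin{document}

\title[Total positivity and cotangent bundles]
{Toeplitz matrices, total positivity and quantum cohomology of
cotangent bundles of partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rietsch proved that the Schubert positive points of the quantum
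cohomology of a partial flag variety are parameterized analytically by
the quantum parameters, and that they are the totally positive points.
We extend this theorem to the equivariant quantum cohomology of the
cotangent bundle with its stable basis. The original theorem is the
case where the weight of the cotangent fibers is infinite and the other
equivariant parameters vanish. The two notions of positivity agree
whenever those parameters differ by less than the fiber weight, and
this bound cannot be raised. We also solve an inverse eigenvalue
problem for the product of a triangular Toeplitz matrix with the Pascal
matrix.
\end{abstract}
\maketitle

\section{Introduction}

A real matrix with no negative minor is said to be totally nonnegative.
For finite triangular Toeplitz matrices the basic result is the
following parameterization.

\begin{thm}[Rietsch \cite{Rie}]\label{t:Rie}
The lower left corner minors of sizes $1,\dots,n-1$ map the set of
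totally nonnegative, lower unitriangular $n\times n$ Toeplitz matrices
homeomorphically onto $\R_{\ge0}^{n-1}$.
\end{thm}

We shall see that this is the limit of a statement about eigenvalues.
Consider
\[
g=\begin{pmatrix} g_0&&&\\ g_1&g_0&&\\ \vdots&\ddots&\ddots&\\
g_{n-1}&\cdots&g_1&g_0\end{pmatrix},\qquad
S=\left(\binom ji h^{j-i}\right)_{i,j=0}^{n-1},
\]
where $g$ is real, $g_0>0$ and $h>0$.

\begin{prop}\label{p:intro}
Let $X_{\ge0}$ be the set of those $g$ for which $gS$ is conjugate, by
a real lower unitriangular matrix, to a totally nonnegative matrix. The
spectrum of $gS$ defines a homeomorphism
\[
X_{\ge0}\longrightarrow
\{\lambda\in\R^n\mid 0<\lambda_1\le\dots\le\lambda_n\}.
\]
\end{prop}

A generic spectrum is attained by $n!$ complex matrices $g$, and
positivity selects one of them. As $h\to\infty$, the leading terms of
the coefficients of the characteristic polynomial of $gS$ are the
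corner minors of $g$.

Rietsch derived Theorem~\ref{t:Rie} from a theorem on the quantum
cohomology of the partial flag varieties $G/P$ of $G=GL_n$, the main
theorem of \cite{Rie}. It says that over each positive value of the
quantum parameters there is exactly one point at which all Schubert
classes are positive, that this point is smooth and varies
analytically, and that it is characterized by total positivity. Our
main result, Theorem~\ref{t:main}, proves all three assertions for the
equivariant quantum cohomology of $T^*(G/P)$. Here $h$ is the weight of
the cotangent fibers, and the Schubert basis is replaced by the stable
basis of Maulik and Okounkov \cite{MO}. The multiplicities of the
eigenvalues of $gS$ determine $P$, and their ratios are the quantum
parameters. The value $h=\infty$ is allowed and gives $G/P$ itself.

Earlier extensions of Rietsch's theorem concern $G/P$. Lam and Rietsch
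\cite{LR} treated all Lie types, using the affine Schubert classes.
Chow \cite{Chow} located the Schubert positive point in the totally
positive part of the mirror of any $G/P$, and Abe, Gui and Zeng
\cite{AGZ} showed that the totally nonnegative Peterson variety is a
cube. For $GL_n/B$ with equivariant parameters, positive critical
points of the mirror occur in work of O'Connell \cite{OC}. The quantum
cohomology of the cotangent bundle was computed in
\cite{BMO,MO,GRTV,RTV,Su}. Its relation with the spectrum of a
Ruijsenaars--Schneider Lax matrix, of which $gS$ is a confluent form,
is known as quantum--classical duality \cite{GK,GZZ}. For differential
Wronskians there are total positivity theorems of Karp \cite{Karp} and
of Karp, Mukhin and Tarasov \cite{KMT}. The latter apply to all points
of a fiber, while we single out one point in each fiber of a discrete
Wronski map. To our knowledge the characterization by total positivity
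and Proposition~\ref{p:intro} are new for every finite $h$.

\subsection{Overview of the paper}
Sections~\ref{s:prelim} and \ref{s:QH} contain the notation and the
results we quote on quantum cohomology. In Sections~\ref{s:Toeplitz}
and \ref{s:Delta} we attach a Toeplitz matrix and a flag to a point of
the spectrum. Section~\ref{s:TP} deals with total positivity. The main
theorem is stated in Section~\ref{s:main}, and the example showing that
its bound is sharp follows in Section~\ref{s:plane}.

Parts (1) and (2) are proved by Rietsch's Perron--Frobenius method,
applied to a divisor class as in \cite{CL}. Most of the work goes into
part (3). Rietsch's proof of that part rests on the totally positive
Toeplitz matrices forming a semigroup. In its place we use a flow on
Toeplitz matrices. We show in Section~\ref{s:flow} that on the positive
part the eigenvalues of $gS$ cannot collide in forward time. The flow
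therefore carries a totally positive point to the classical limit,
where it can be identified.

\section{Preliminaries}\label{s:prelim}

Let $n\ge2$. A parabolic $P$ is given by
$0=n_0<n_1<\dots<n_k<n_{k+1}=n$. Put $N=k+1$ and $d_i=n_i-n_{i-1}$. The
Borel subgroup $B$ has all $d_i=1$, and we allow $k=0$. We regard $W^P$
as the set of words $w=w_1\cdots w_n$ containing the letter $i$ exactly
$d_i$ times. The length $\ell(w)$ is the number of pairs $r<s$ with
$w_r>w_s$.

Throughout, the equivariant parameters are real numbers
\[
\ep\ge0,\qquad a_1\ge a_2\ge\dots\ge a_n ,
\]
and $h=1/\ep$ if $\ep>0$. We call them \emph{admissible} if
$\ep(a_1-a_n)<1$. Put
\[
A_j(x)=(x+a_1)\cdots(x+a_j),\qquad A=A_n .
\]
For admissible parameters with $\ep>0$, the polynomials $A(x)$ and
$A(x-h)$ are coprime.

\subsection{Toeplitz matrices}
Let $V$ be the space of polynomials of degree less than $n$, identified
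with the ring $\C[x]/(A)$. We identify $g\in V$ with the matrix of
multiplication by $g$ in the \emph{Newton basis} $A_0,\dots,A_{n-1}$.
This matrix is lower triangular with diagonal $g(-a_1),\dots,g(-a_n)$,
and for $a=0$ it is a Toeplitz matrix. Let $X$ be the group of real $g$
with positive diagonal. For $\ep>0$ let $S$ be the operator
$\phi(x)\mapsto\phi(x+h)$ on polynomials of degree less than $n$. When
$a=0$ it is the matrix of the introduction.

For admissible parameters we also use the \emph{Bernstein basis}
\[
b_j=A_j(x)\prod_{s=1}^{n-1-j}\bigl(1-\ep(x+a_s)\bigr),\qquad 0\le j<n .
\]
The transition matrix between the two bases is lower triangular with
positive diagonal. The bases coincide for $\ep=0$.

\section{The quantum cohomology ring of $T^*(G/P)$}\label{s:QH}

\subsection{Discrete Wronskians}
Put $\hat q_j=\ep^{d_j+d_{j+1}}q_j$ and
\[
\Q=\{q\in\C^k\mid |\hat q_j|<1\text{ for all }j\},\qquad
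\Q_{>0}=\Q\cap\R_{>0}^k .
\]
Up to sign conventions the $\hat q_j$ are the usual quantum parameters
of $T^*(G/P)$. For $\ep=0$ we have $\Q_{>0}=\R_{>0}^k$. Set
\[
\zeta_i=q_iq_{i+1}\cdots q_k,\qquad z_i=\zeta_i\,h^{n_{i-1}+n_i-n}
\qquad(1\le i\le N),
\]
so that $\zeta_N=1$ and $z_i/z_{i+1}=\hat q_i$.

Let $p=(p_1,\dots,p_N)$ be monic polynomials with $\deg p_i=d_i$. For a
subset $J=\{i_1<\dots<i_m\}$ of $\{1,\dots,N\}$ define the monic
polynomial
\begin{equation}\label{e:Wr}
\Wr_J=\frac{\det\bigl(z_{i_r}^{\,s-1}\,
p_{i_r}(x+(s-i_r)h)\bigr)_{r,s=1}^m}{\prod_{r<s}(z_{i_s}-z_{i_r})} .
\end{equation}
We write $\Wr$ when $J$ is the whole set, and $\phi_i$ when $J$ omits
only $i$. Thus $\deg\phi_i=n-d_i$. Put
$\tilde\phi_i=(-\ep)^{n-n_i}\phi_i$.

\begin{lem}\label{l:limit}
The polynomials $\Wr$ and $\tilde\phi_i$ extend analytically to all
$\ep\ge0$ and $q\in\Q$. For $\ep=0$ they equal $E_N$ and $E_{i-1}$,
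where
\begin{equation}\label{e:E}
E_0=1,\qquad E_1=p_1,\qquad
E_{i+1}=p_{i+1}E_i-(-1)^{d_{i+1}}q_iE_{i-1}.
\end{equation}
For $\ep>0$ and $q=0$ we have $\Wr=p_1\cdots p_N$ and
$\phi_i=\prod_{l<i}p_l(x)\prod_{l>i}p_l(x-h)$.
\end{lem}

\begin{proof}
Divide the numerator and denominator of \eqref{e:Wr} by
$\prod z_{i_r}^{r-1}$. The denominator becomes analytic and nonzero,
with value $1$ if $\ep=0$ or $q=0$. A permutation $\theta$ contributes
to the numerator the term
\[
\operatorname{sgn}(\theta)\prod_r(z_{i_r}/z_{i_{r+1}})^{c_r}
\prod_r p_{i_r}(x+(\theta(r)-i_r)h),\qquad
c_r=\sum_{t\le r}(\theta(t)-t)\ge0 .
\]
At $q=0$ only the identity survives. The first product is divisible by
$\prod_r\ep^{(c_{r-1}+c_r)d_{i_r}}$, and $c_{r-1}+c_r\ge1$ whenever
$\theta(r)\ne r$. This cancels the poles at $\ep=0$ in the rows with
$i_r=r$. In $\tilde\phi_i$ the poles in the other rows are cancelled by
the normalizing factor. A term survives at $\ep=0$ only if
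$c_{r-1}+c_r\le1$ in every row and $c_{r-1}+c_r=0$ in the rows with
$i_r\neq r$. Then $\theta$ is a product of disjoint adjacent
transpositions of rows with $i_r=r$. The transposition $(r,r+1)$
contributes $-(-1)^{d_{r+1}}q_r$, which gives \eqref{e:E}.
\end{proof}

\begin{defn}
Let $\Y_P=\Y_P(\ep,a)$ be the space of pairs $y=(p,q)$ with $q\in\Q$
and $\Wr=A$, and let $\pi(y)=q$. Let $R_q$ be the algebra generated by
the $n$ non-leading coefficients of the $p_i$, subject to the $n$
relations $\Wr=A$. It is the coordinate ring of the possibly
non-reduced fiber $\pi\inv(q)$.
\end{defn}

\subsection{The stable basis}\label{s:stab}
We identify the equivariant cohomology of $T^*(G/P)$ with that of
$G/P$. The stable envelope $\Stab_w$ of \cite{MO,RTV} is a class of
degree $\dim G/P$ supported over the Schubert variety of codimension
$\ell(w)$. Put
\[
\si_w=\ep^{\dim G/P-\ell(w)}\Stab_w .
\]
By the support and normalization axioms \cite[\S2]{RTV}, $\si_w$ is
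\[
\prod_{r<s,\ w_r<w_s}\bigl(1+\ep(a_r-a_s)\bigr)
\]
times the Schubert class of $w$, plus a combination of Schubert classes
of greater length. By homogeneity the coefficients of the latter are
polynomials in $(\ep,a)$ divisible by $\ep$. Since $a$ is decreasing,
the $\si_w$ form a basis for all our parameters. At $\ep=0$ it is the
equivariant Schubert basis.

\subsection{Presentation and Chevalley formula}
For $1\le m\le k$ let $\delta_m\in R_q$ be the sum over $i\le m$ of the
coefficient of $x^{d_i-1}$ in $p_i$. The following is all that we use
about quantum cohomology.

\begin{thm}\label{t:known}
The torus-equivariant small quantum cohomology ring of $T^*(G/P)$ if
$\ep>0$, or of $G/P$ if $\ep=0$, specializes at $(\ep,a,q)$ to $R_q$.
Its structure constants in the basis $\si_w$ are analytic in $(a,q)$,
and
\begin{equation}\label{e:Chev}
\delta_m\si_w=\Bigl(\kappa_m+\sum_{w_s\le m}a_s\Bigr)\si_w
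+\sum\frac{z_{w_s}}{z_j-z_i}\,\ep^{\ell(w')-\ell(w)-1}\,\si_{w'} .
\end{equation}
The last sum is over the positions $r<s$ with $\{w_r,w_s\}=\{i,j\}$ and
$i\le m<j$, and $w'$ is obtained from $w$ by exchanging these two
letters. The scalar $\kappa_m$ is independent of $w$ and is an integer
combination of the $hz_i/(z_j-z_i)$ with $i<j$. Where $\ep$ or some
$q_j$ vanishes, the coefficients are understood as limits.
\end{thm}

For $\ep>0$ this is the identification of the quantum ring with a Bethe
algebra and a discrete Wronskian algebra by Gorbounov, Rim\'anyi,
Tarasov and Varchenko \cite{GRTV}, based on \cite{MO,RTV}. Formula
\eqref{e:Chev} is the action of their dynamical Hamiltonians in the
stable basis; see also \cite{TV,Su}. Our $h$ is that of \cite{GRTV} and
the negative of that of \cite{RTV,TV}. Their $q_i$ is our $1/z_i$,
their variable $u$ is $-x$, and they number the positions in the
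opposite order. For $\ep=0$ the presentation is that of Astashkevich,
Sadov and Kim \cite{AS,Kim}, and \eqref{e:Chev} is Mihalcea's formula
\cite{Mih}.

The limits in \eqref{e:Chev} can be read off as follows. Put
$D=d_i+2d_{i+1}+\dots+2d_{j-1}+d_j$. The coefficient of $\si_{w'}$ is
$(1-\hat q_i\cdots\hat q_{j-1})\inv$ times
\begin{equation}\label{e:coeff}
\begin{cases}
\ep^{\ell(w')-\ell(w)-1}&\text{if }w_r<w_s,\\
q_i\cdots q_{j-1}\,\ep^{D+\ell(w')-\ell(w)-1}&\text{if }w_r>w_s .
\end{cases}
\end{equation}
Both exponents are nonnegative. The first is zero if $s=r+1$, and the
second is zero if $(r,s)=(1,n)$.

Let $\delta=\delta_1+\dots+\delta_k$, and define the matrix $C=C(a)$ by
$\delta\si_w=\sum C_{ww'}\si_{w'}$. For $y\in\Y_P$ the vector
$\si(y)=(\si_w(y))_w$ is an eigenvector of $C$ with eigenvalue
$\delta(y)$.

\section{Points of the spectrum as Toeplitz matrices}\label{s:Toeplitz}

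In Sections~\ref{s:Toeplitz}--\ref{s:TP} the parameters are admissible
and all $q_j$ are nonzero. The next proposition takes the place of
Peterson's theorem.

\begin{prop}\label{p:Pet}
Let $\ep>0$. For $y\in\pi\inv(q)$ there is a unique $g=g(y)\in V$ with
\begin{equation}\label{e:eigen}
gS\phi_i=z_i\phi_i\qquad(1\le i\le N).
\end{equation}
This gives a bijection from $\pi\inv(q)$ onto the set of invertible $g$
such that, for each $i$, the operator $gS$ has an eigenvector of degree
$n-d_i$ with eigenvalue $z_i$. The polynomials $x^j\phi_i$ with
$0\le j<d_i$ form a basis of $V$.
\end{prop}

\begin{proof}
Any polynomials $\phi_i$ of degrees $n-d_i$ which satisfy
\eqref{e:eigen} also satisfy
\begin{equation}\label{e:block}
gS(x^j\phi_i)=z_i(x+h)^j\phi_i\qquad(0\le j<d_i).
\end{equation}
The $z_i$ are distinct, so the $x^j\phi_i$ are independent and form a
basis. Put $c_i=\prod_{l\ne i}(z_i-z_l)\inv$ and
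\[
H_j=\sum_{i=1}^N c_iz_i^{j-1}p_i(x+(j-i)h)\,\phi_i(x)\qquad(0\le j\le N).
\]

Let $y\in\pi\inv(q)$. Up to the Vandermonde factor, the $c_i\phi_i$ are
the cofactors of the last column of the matrix defining $\Wr$. Hence
\begin{equation}\label{e:H}
H_0=\frac{(-1)^{N-1}}{z_1\cdots z_N}A(x-h),\qquad
H_1=\dots=H_{N-1}=0,\qquad H_N=A(x).
\end{equation}
Since $H_0$ and $H_N$ are coprime, there are polynomials $\beta_i$ with
$\sum\beta_i\phi_i=1$. The cofactors of the first column are
proportional to $c_iz_i\inv\phi_i(x+h)$. The $2\times2$ minors of an
adjugate matrix are divisible by the determinant, so
\[
z_l\phi_l(x)\phi_i(x+h)\equiv z_i\phi_i(x)\phi_l(x+h)\pmod A .
\]
Thus $g=\sum_l\beta_l(x+h)z_l\phi_l(x)$ satisfies \eqref{e:eigen}. It
is unique and invertible because the $\phi_i$ generate the unit ideal.

Conversely, let $g$ be given, with monic eigenvectors $\phi_i$ of the
stated degrees. They are unique by \eqref{e:block}. Since the
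$x^j\phi_i$ form a basis, there is exactly one monic tuple $p$ for
which $H_0$ is a scalar multiple of $A(x-h)$. In view of \eqref{e:H}
this proves injectivity. For this $p$, equation \eqref{e:eigen} gives
$gH_j(x+h)\equiv H_{j+1}(x)$ modulo $A$. The coefficient of $x^n$ in
$H_j$ is $\sum c_iz_i^{j-1}$, which is $0$ for $0<j<N$ and $1$ for
$j=N$. By induction $H_1=\dots=H_{N-1}=0$ and $H_N=A$. The first $N-1$
of these equations show that the minors \eqref{e:Wr} of $p$ omitting
one index are the $\phi_i$ times a common rational function. This
function is a polynomial, because the $\phi_i$ have no common zero, and
it is $1$ by comparing leading terms. Therefore $\Wr=H_N=A$.
\end{proof}

The proof uses only that $A(x)$ and $A(x-h)$ are coprime. Both
constructions are continuous, also in $a$, and for real $q$ they match
real $y$ with real $g$.

\begin{defn}
Let $F(y)$ be the complete flag in $V$ spanned by the initial segments
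of the basis
\[
\tilde\phi_N,\,x\tilde\phi_N,\dots,x^{d_N-1}\tilde\phi_N,\ \
\tilde\phi_{N-1},\ \dots,\ \ \tilde\phi_1,\dots,x^{d_1-1}\tilde\phi_1 .
\]
For $\ep=0$, where these polynomials have distinct degrees, put
$g(y)=E_{N-1}$.
\end{defn}

For $\ep>0$ the flag $F(y)$ is stable under $g(y)S$ by \eqref{e:block}.
For $\ep=0$ the recursion \eqref{e:E} is the Euclidean algorithm for
$A$ and $g(y)$. So $g(y)$ is invertible and determines $P$ and $y$. By
downward induction, $E_{i-1}$ is congruent modulo $A$ to $g(y)$ times a
polynomial of degree $n-n_i$. Hence for $\ep=0$ the flag $F(y)$ is
spanned by the successive columns of $g(y)$. If also $a=0$, these are
the flag and, up to a scalar, the Toeplitz matrix of \cite[\S4]{Rie}.

Both $F(y)$ and $g(y)$ are continuous up to $\ep=0$. For $F$ this is
Lemma~\ref{l:limit}. For $g$ it follows from
$g\cdot\ep^{n-d_N}\phi_N(x+h)\equiv\phi_N(x)$, where the second factor
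on the left tends to $1$.

\section{Eigenvalues and corner minors}\label{s:Delta}

For $0\le m<n$ put
\[
\Delta^\ep_m(g)=\ep^{m(n-m)}\tr{\textstyle\bigwedge^{n-m}}(gS).
\]

\begin{lem}\label{l:Delta}
\begin{enumerate}
\item $\Delta_m^\ep(g)$ is a polynomial in $(\ep,a,g)$, and
$\Delta^0_m(g)$ is the lower left corner minor of $g$ of size $n-m$.
\item The map $\Delta^\ep=(\Delta^\ep_0,\dots,\Delta^\ep_{n-1}):V\to\C^n$
is proper with finite fibers.
\item Let $\ep=0$ and $y\in\Y_P$. Then
$\Delta^0_{n_j}(g(y))=\prod_{i>j}\zeta_i^{d_i}$ for $0\le j\le k$, and
the other $\Delta^0_m(g(y))$ vanish.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The minor of $S$ with row set $J$ and column set $I$ of size $n-m$
is homogeneous in $(h,a)$ of degree $\sum I-\sum J\le m(n-m)$. Equality
holds only for the upper right corner. There the coefficient of
$h^{m(n-m)}$ is a corner minor of $\bigl(\binom ji\bigr)$, which is
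$1$. Now apply the Cauchy--Binet formula.

(2) The components are homogeneous in $g$, so it suffices to show that
they have no common zero $g\ne0$. Let $f=\gcd(g,A)$ have degree $m<n$.
For $\ep>0$, the image of $gS$ consists of the multiples of $f$, and
its kernel of the multiples of $(A/f)(x-h)$. These spaces meet in zero,
so $gS$ is not nilpotent. For $\ep=0$, the vanishing of $\Delta_m^0(g)$
would give $\phi\neq0$ of degree less than $n-m$ such that $g\phi\in V$
has degree less than $m$. As a multiple of $f$, the element $g\phi$
would be zero. Then $A/f$ would divide $\phi$, which is impossible.

(3) Keep $(p,q)$ fixed, let $\ep>0$ be small, and replace $A$ by $\Wr$.
Its roots may be complex, but Proposition~\ref{p:Pet} applies. It gives
$g_\ep\to g(y)$ such that $g_\ep S$ has the eigenvalues $z_i$ with
multiplicities $d_i$. The product of the $n-m$ largest of them has
order $h^{m(n-m)}$ if $m=n_j$, and between consecutive $n_j$ the
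exponent of $h$ is linear in $m$. Since $m(n-m)$ is strictly concave,
the claim follows on letting $\ep\to0$.
\end{proof}

\section{Total positivity}\label{s:TP}

A matrix is totally positive if all its minors are positive. A real
flag $F_1\subset\dots\subset F_{n-1}\subset V$ is \emph{totally
positive} if the Pl\"ucker coordinates of each $F_m$ in the Bernstein
basis are nonzero and of one sign. Limits of such flags are
\emph{totally nonnegative}. We use the following classical facts; see
\cite{Ando,Pin}.

\begin{enumerate}
\item[(T1)] Let $u$ be lower triangular with positive diagonal.
Consider the minors on its first $m$ columns for all $m$, or else the
minors on its last $m$ rows for all $m$. Either family is nonnegative
if and only if $u$ is totally nonnegative. Either family is positive if
and only if $u$ is totally nonnegative with nonzero lower left corner
minors. We then call $u$ \emph{positive triangular}, and likewise its
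transpose. Thus the totally positive flags are the column flags of the
positive lower triangular matrices.
\item[(T2)] An invertible totally nonnegative matrix is a product of a
lower and an upper triangular totally nonnegative matrix, in either
order. The product of a positive lower triangular and a positive upper
triangular matrix is totally positive.
\item[(T3)] A totally positive matrix has distinct positive eigenvalues
and stabilizes a totally positive flag.
\item[(T4)] If $F$ is totally nonnegative and a real functional $\xi$
vanishes on $F_{n-m}$, then the sequence $(-1)^j\xi(b_j)$ has at most
$m-1$ sign changes.
\end{enumerate}

\begin{defn}
For $\ep>0$ let $X_{\ge0}$ be the set of $g\in X$ such that $gS$
stabilizes a totally positive flag. Let $X_{>0}$ be the subset where
$gS$ has distinct eigenvalues. For $\ep=0$ let $X_{\ge0}$ and $X_{>0}$
consist of the totally nonnegative and of the positive triangular
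elements of $X$.
\end{defn}

\begin{lem}\label{l:TP}
Fix $\ep>0$. Let $g\in X$ and $M=gS$.
\begin{enumerate}
\item If $g\in X_{\ge0}$, then the eigenvalues of $M$ are positive,
each has a single Jordan block, and every $M$-stable flag is totally
positive.
\item Among the pairs $(a,g)$ with $g\in X$, the condition
$g\in X_{\ge0}$ is closed. It is open among the pairs for which $M$ has
real spectrum.
\item We have $g\in X_{\ge0}$ if and only if $u\inv Mu$ is totally
nonnegative for some real lower unitriangular $u$.
\item In the Newton basis, $S$ is positive triangular.
\end{enumerate}
\end{lem}

\begin{proof}
Until part (4) we use the Bernstein basis. The condition in (3) is the
same for both bases. We have
$Sb_j=(-\ep)^{n-1-j}A_j(x+h)A_{n-1-j}(x)$. So for any invertible real
$g$,
\[
M=L\Omega,\qquad \Omega b_j=(-1)^{n-1-j}b_{n-1-j},
\]
where $L$ is lower triangular and its diagonal entries $L_1,\dots,L_n$
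have the signs of $g(-a_1),\dots,g(-a_n)$. Let $u$ be lower
unitriangular and $T=u\inv Mu=(u\inv L)(\Omega u)$. For every set $J$
of $m$ columns,
\begin{equation}\label{e:minors}
\det T_{\text{first $m$ rows},\,J}
=L_1\cdots L_m\,\det u_{\text{last $m$ rows},\,J}.
\end{equation}
For $g\in X$ it follows that the upper right corner minors of $T$ are
positive. It also follows that if $T$ is upper triangular, then $T$ is
positive triangular exactly when $u$ is.

(1) Let $u$ represent a totally positive stable flag. Then $T$ is
positive triangular, so the eigenvalues are positive. If
$T_{ii}\ne T_{i+1,i+1}$, put $c=(T_{i+1,i+1}-T_{ii})/T_{i,i+1}$, and
let $Y$ be the elementary unitriangular matrix with entry $c$ in
position $(i+1,i)$. Then $T'=Y\inv TY$ is upper triangular with these
two eigenvalues exchanged. If $c>0$, then $uY$ is positive triangular.
If $c<0$, then $T'Y\inv=Y\inv T$ is totally nonnegative, and so is $T'$
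by (T2). Its corner minors are nonzero, so again $uY$ is positive
triangular.

Every ordering of the eigenvalues is therefore realized by a totally
positive stable flag. Place all copies of one eigenvalue first. The
superdiagonal of $T$ is nonzero, so they form a single Jordan block.
Consequently a stable flag is determined by its ordering of the
eigenvalues.

(2) Let $M$ stabilize the flag of a positive triangular $u$. The matrix
$L\inv u=\Omega uT\inv$ has the same column flag as $\Omega u$. That
flag arises from a totally positive one by reversing the coordinates,
which preserves total positivity, and then changing every other sign.
Hence the subdiagonal entries of $L\inv u$ are negative. This bounds
the $u_{i+1,i}$ from above, locally uniformly in $L$. The inequalities
$0\le u_{ji}\le u_{jl}u_{li}$ for $i<l<j$ bound all of $u$. Along a
convergent sequence of pairs we may therefore assume that $u$
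converges. The limit of $T$ is upper triangular and totally
nonnegative, with nonzero corner minors. So it is positive triangular,
and so is the limit of $u$. This proves closedness, using only the form
$M=L\Omega$.

For openness, let $M_\nu\to M$ have real spectra and choose real stable
flags for the $M_\nu$. Every limit of these flags is $M$-stable, hence
totally positive by (1).

(3) Necessity was shown in (1). Suppose $T=u\inv Mu$ is totally
nonnegative. Then so is $u$, by \eqref{e:minors}. For $u'$ positive
lower triangular, $u'T$ is totally positive by (T2), since the upper
right corner minors of $T$ are nonzero. It stabilizes a totally
positive flag $F$. So $uu'u\inv M$ stabilizes the totally positive flag
$uF$. Let $u'\to1$ and apply the closedness argument.

(4) For $a=0$ this is the well-known positivity of the Pascal matrix.
By \eqref{e:minors} with $g=1$, the upper right corner minors of $S$
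never vanish. By (T1) the assertion is then open and closed in the
convex set of admissible $a$.
\end{proof}

\section{Statement of the main theorem}\label{s:main}

A point $y=(p,q)$ is real if $q$ and the coefficients of $p$ are real.

\begin{defn}
The \emph{Schubert positive part} of $\Y_P$ is
\[
\Y^{Schub}_{P,>0}=\{y\in\Y_P(\R)\mid \si_w(y)>0\text{ for all }w\in W^P\}.
\]
For admissible parameters, the \emph{totally positive part} $\Y_{P,>0}$
consists of the real $y$ over $\Q_{>0}$ whose flag $F(y)$ is totally
positive if $\ep>0$, or totally nonnegative if $\ep=0$.
\end{defn}

\begin{thm}\label{t:main}
Let $P$ be any parabolic, $\ep\ge0$ and $a_1\ge\dots\ge a_n$.
\begin{enumerate}
\item The quantum parameters give a bijection
$\pi:\Y^{Schub}_{P,>0}\to\Q_{>0}$.
\item Every Schubert positive point is a smooth point of $\Y_P$, and
the inverse of this bijection is analytic jointly in $(\ep,a,q)$.
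\item If $\ep(a_1-a_n)<1$, then
\[
\Y^{Schub}_{P,>0}=\Y_{P,>0}
=\{y\in\Y_P(\R)\mid q_1\cdots q_k\ne0,\ g(y)\in X_{\ge0}\}.
\]
This becomes false if the bound $1$ is replaced by any larger number.
\end{enumerate}
\end{thm}

\begin{rem}
The main theorem of \cite{Rie} is the case $\ep=0$, $a=0$, and we do
not use it in the proof. The hypothesis in (3) is empty for $a=0$ and
for $\ep=0$. So the theorem covers $T^*(G/P)$ with every positive fiber
weight, and $G/P$ with arbitrary real equivariant parameters. We do not
treat the borderline $\ep(a_1-a_n)=1$, and we do not know an analogue
of (3) for cotangent bundles outside type $A$.
\end{rem}

The following parameterization is established together with part (3).
By Lemma~\ref{l:TP}(3) it contains Proposition~\ref{p:intro}, and it
also contains Theorem~\ref{t:Rie}.

\begin{cor}\label{c:param}
Let the parameters be admissible. For $\ep>0$ the spectrum of $gS$ is a
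homeomorphism from $X_{\ge0}$ onto
$\{0<\lambda_1\le\dots\le\lambda_n\}$. For $\ep=0$ the map $\Delta^0$
is a homeomorphism from $X_{\ge0}$ onto
$\R_{>0}\times\R_{\ge0}^{n-1}$.
\end{cor}

\section{The projective plane}\label{s:plane}

Let $n=3$, $N=2$ and $\ep=1$. The equation of $\Y_P$ is
\begin{equation}\label{e:plane}
p_1(x)p_2(x)-q\,p_1(x+1)p_2(x-1)=(1-q)A(x).
\end{equation}

Take first $a=0$ and $(d_1,d_2)=(1,2)$. Over $q=1/8$ there is a point
with $p_1=x+1$. The two subspaces of its flag have Pl\"ucker
coordinates $(1,3,2)$ and $(1,2,4)$, so the point is totally positive.
Its Toeplitz matrix is a positive multiple of $g=1+x/2-x^2/4$, and $gS$
has eigenvalues $1/4,2,2$. Thus for $\ep>0$ the set $X_{\ge0}$ contains
matrices with negative entries.

We now prove the last sentence of Theorem~\ref{t:main}. Take
$(d_1,d_2)=(2,1)$ and $a=(0,-\rho,-\rho)$ with $\rho>1$. The quadratic
$2c^2-2(1+2\rho)c+(\rho+1)^2$ has the negative value $1-\rho^2$ at
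$c=\rho+1$, so it has a root $c>\rho+1$. For this root the equations
\[
2q(c-1)=(1-q)(\rho-1)^2,\qquad 2c=(1-q)(\rho+1)^2
\]
have a common solution $q\in(0,1)$. Then
\[
p_1=x(x-1),\qquad p_2=x+1-c
\]
satisfy \eqref{e:plane}. To see this, divide by $x$ and compare the
leading coefficients and the values at $\pm1$.

At any point of this fiber write $p_2=x+1-c'$. Evaluating
\eqref{e:plane} at $c'-1$ and at $c'$ gives $A(c'-1)=qA(c')$. The ratio
$A(c'-1)/A(c')$ is strictly increasing for $c'>\rho+1$, so $c$ is the
largest real value of $c'$. The coefficient of $x^2$ in \eqref{e:plane}
shows that $\delta-c'$ is constant on the fiber. Our point therefore
maximizes $\delta$ among the real points of the fiber, and by
Section~\ref{s:proof1} it is the Schubert positive one. However, the
line in $F(y)$ is spanned by $p_1$, whose coordinate along $b_0$ is
zero because $p_1(0)=0$. So $F(y)$ is not totally positive.

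\section{Proof of Theorem \ref{t:main}.(1)}\label{s:proof1}

We begin with the signs of the quantum parameters. The operator $K$
below is a qKZ operator. Its commutation with $C$ is known
(see \cite{TV}), and we include the verification.

\begin{lem}
If $y$ is Schubert positive, then all $q_j(y)$ are positive.
\end{lem}

\begin{proof}
Suppose $q_m=0$, and apply \eqref{e:Chev} and \eqref{e:coeff}. The
decreasing word gives $\delta_m(y)-\kappa_m=a_{n-n_m+1}+\dots+a_n$. The
increasing word gives $\delta_m(y)-\kappa_m>a_1+\dots+a_{n_m}$. This
contradicts the ordering of $a$. So all $\zeta_i$ are nonzero.

Let $s_r$ exchange positions $r$ and $r+1$. Define operators on vectors
$\psi=(\psi_w)$ by
\[
(\mathcal R_r(\alpha)\psi)_w
=\psi_w+\alpha\,\ep^{1+\ell(ws_r)-\ell(w)}\psi_{ws_r},\qquad
(\Theta\psi)_w=\zeta_{w_1}\inv\,\psi_{w_2\cdots w_nw_1}.
\]
Formula \eqref{e:Chev} defines $C(a)$ for any ordering of $a$. We claim
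that
\begin{align*}
\mathcal R_r(a_r-a_{r+1})\,C(a)&=C(s_ra)\,\mathcal R_r(a_r-a_{r+1}),\\
C(a)\,\Theta&=\Theta\,C(a_2,\dots,a_n,a_1).
\end{align*}
By continuity we may assume $\ep>0$ and use the coordinates
$\ep^{\ell(w)}\psi_w$. Then $\mathcal R_r(\alpha)=1+\ep\alpha s_r$, and
the factor in $\Theta$ becomes $z_{w_1}\inv$. The diagonal of $C$ is
$\sum_s(N-w_s)a_s$ plus a scalar. The exchange of distinct letters in
positions $r<s$ has coefficient $h\gamma(w_r,w_s)$, where
$\gamma(i,j)=(j-i)z_j/(z_j-z_i)$. Let $\Gamma$ be diagonal with entries
$w_{r+1}-w_r$. Since $\gamma(i,j)-\gamma(j,i)=j-i$, we have
\[
C(a)-C(s_ra)=(a_r-a_{r+1})\Gamma,\qquad s_rC(a)-C(s_ra)s_r=-h\Gamma .
\]
This gives the first identity. The second follows from
$\gamma(i,j)/z_j=\gamma(j,i)/z_i$.

Thus $K=\Theta\,\mathcal R_{n-1}(a_1-a_n)\cdots\mathcal R_1(a_1-a_2)$
commutes with $C$. At $q=0$ the matrix $C$ is triangular, so it has
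distinct eigenvalues for generic $a$ and small $q$. There $K$ commutes
with the multiplication matrix of every $\si_w$, and by analyticity it
does so for all $(a,q)$. Hence $K\si(y)$, viewed as a functional $f$ on
$R_q$, satisfies $f(\xi\eta)=\xi(y)f(\eta)$. Taking $\eta=1$ shows that
it is a multiple of $\si(y)$. The $\mathcal R_r$ occurring in $K$
preserve positive vectors, so $(K\si(y))_w$ has the sign of
$\zeta_{w_1}$. Therefore all $\zeta_i$ have the sign of $\zeta_N=1$.
\end{proof}

\begin{lem}
For $q\in\Q_{>0}$ the matrix $C$ is irreducible and has nonnegative
off-diagonal entries.
\end{lem}

\begin{proof}
The signs are given by \eqref{e:coeff}. Write the words around a
circle. By \eqref{e:coeff}, $C_{ww'}>0$ if $w'$ is obtained by moving a
letter one step forward past a larger one. Moving past an equal letter
changes nothing. We show by induction on $n$ that these moves lead from
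any word to any other. Mark one smallest letter. It can be carried
anywhere, and in particular out of the way of any exchange of the other
letters. By induction we can reach a rotation of any given word.
Carrying the marked letter past all $n-1$ others rotates the word by
one step.
\end{proof}

Fix $q\in\Q_{>0}$. We apply the Perron--Frobenius theorem to $C$ plus a
large scalar. The largest real eigenvalue $\mu$ of $C$ is algebraically
simple and exceeds the real parts of the other eigenvalues. It has a
positive eigenvector $\psi$, and every positive eigenvector is a
multiple of $\psi$.

The algebra $R_q$ is the product of its local rings, and $\delta$ has
the single eigenvalue $\delta(y)$ on the local ring at $y$. So there is
exactly one point $y^+$ in the fiber with $\delta(y^+)=\mu$, and its
local ring is $\C$. By uniqueness $y^+$ is real. No other point of the
fiber can be Schubert positive.

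It remains to see that $\si(y^+)$ is a positive multiple of $\psi$.
Write $1=\sum\nu_w\si_w$. By Section~\ref{s:stab} the $\nu_w$ are real
and continuous in $(\ep,a)$. Evaluation at $y^+$ shows that
$\sum\nu_w\psi_w\ne0$ and $\si(y^+)=\psi/\sum\nu_w\psi_w$. The sign of
the denominator is constant on the connected set of all $(\ep,a,q)$
under consideration. It is positive at $\ep=0$, where $1$ is a Schubert
class. This proves (1). \qed

\section{Proof of Theorem \ref{t:main}.(2)}

The fiber $\pi\inv(q)$ is given by $n$ equations in $n$ unknowns, and
its local ring at $y^+$ is $\C$. Hence the Jacobian of these equations
with respect to $p$ is invertible at $y^+$. In particular $y^+$ is a
smooth point of $\Y_P$. By Lemma~\ref{l:limit} and the implicit
function theorem, there is a unique solution near $y^+$, and it is
analytic in $(\ep,a,q)$. On this solution $\delta$ is an eigenvalue of
$C$ close to $\mu$. It is therefore the Perron--Frobenius eigenvalue,
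and the solution is the Schubert positive point. \qed

\section{Multiple eigenvalues and a flow on $X$}\label{s:flow}

In this section $\ep>0$ and the parameters are admissible. We first
show that the cotangent bundles account for all of $X_{\ge0}$. The rank
one relation in the proof is the one familiar from Calogero--Moser and
Ruijsenaars--Schneider systems \cite{Ruij}.

\begin{prop}\label{p:strata}
A real point $y$ with $q_1\cdots q_k\ne0$ lies in $\Y_{P,>0}$ if and
only if $g(y)\in X_{\ge0}$. Every $g\in X_{\ge0}$ is a positive
multiple of $g(y)$ for a unique $P$ and a unique $y\in\Y_{P,>0}$.
\end{prop}

\begin{proof}
If $g(y)\in X_{\ge0}$, then $y\in\Y_{P,>0}$ by Lemma~\ref{l:TP}(1).
Conversely, let $y\in\Y_{P,>0}$, and apply \eqref{e:minors} to the flag
$F(y)$ and the first $m$ columns. The $z_i$ are positive, so
$L_1\cdots L_m>0$ for all $m$. Hence $g(y)$ lies in $X$, and so in
$X_{\ge0}$.

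Now let $g\in X_{\ge0}$ and $M=gS$. Let $Z$ be multiplication by $x$ on
$V$, let $\xi(\phi)$ be the coefficient of $x^{n-1}$ in $\phi$, and put
$v=A(x)-A(x-h)$. From $Z\phi=x\phi-\xi(\phi)A$ we get
$MZ\phi=(Z+h)M\phi-\xi(\phi)Mv$. That is,
\[
M\inv ZM-Z+h=v\otimes\xi .
\]
Multiply by a polynomial $f(M)$ and take traces to obtain
\begin{equation}\label{e:trace}
\xi(f(M)v)=h\tr f(M).
\end{equation}

The vector $v$ is cyclic for $M$. Indeed, telescoping the products
$A_j(x)A_{n-j}(x-h)$ gives
\[
v=\sum_{j=0}^{n-1}(-h)^{n-1-j}(h+a_{j+1}-a_{n-j})\,b_j .
\]
By admissibility these coordinates strictly alternate in sign. If $v$
were not cyclic, it would lie in the hyperplane of an $M$-stable flag.
That flag is totally positive by Lemma~\ref{l:TP}(1). So the hyperplane
is the kernel of a functional with strictly alternating coordinates,
and it cannot contain $v$.

Let $V'$ be the generalized eigenspace of an eigenvalue $z$ of
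multiplicity $d$. It is a single Jordan block. Since $v$ is cyclic,
every vector in $(M-z)V'$ is $f(M)v$ with $f(M)$ nilpotent. By
\eqref{e:trace}, $\xi$ vanishes on $(M-z)V'$, and hence on every proper
stable subspace of $V'$. Let the eigenvector $\phi\in V'$ have degree
$n-d'$. As in \eqref{e:block}, the $x^j\phi$ with $j<d'$ span a stable
subspace of $V'$, and $\xi$ does not vanish on it. So $d'=d$.

The multiplicities of the eigenvalues, taken in increasing order of the
eigenvalues, now define $P$, and the ratios of the eigenvalues define
$q\in\Q_{>0}$. After scaling $g$, Proposition~\ref{p:Pet} gives the
required point $y$.
\end{proof}

For $g\in X$ and $t\in\R$ put $g_t=e^{tZ}g\in X$.

\begin{prop}\label{p:flow}
If $g\in X_{\ge0}$, then $g_t\in X_{>0}$ for all $t>0$. In particular
$X_{>0}$ is nonempty and dense in $X_{\ge0}$.
\end{prop}

\begin{proof}
We first consider small $t$ of either sign. By
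Proposition~\ref{p:strata} we may assume $g=g(y)$. Write $t=\tau^2$
with $\tau$ real or imaginary, and use the basis
\[
e_{i,j}=\tau^{\,j+1-d_i}x^j\phi_i\qquad(0\le j<d_i).
\]
Define $\mathbf z\,e_{i,j}=z_ie_{i,j}$, $\partial e_{i,j}=je_{i,j-1}$
and $Je_{i,j}=e_{i,j+1}$, where $e_{i,d_i}=0$. By \eqref{e:block} the
matrix of $gS$ is $\mathbf z(1+\tau h\partial)+O(\tau^2)$. The matrix
of $\tau Z$ is $J+O(\tau)$. Indeed $\tau Ze_{i,j}=e_{i,j+1}$ for
$j<d_i-1$, while $Ze_{i,d_i-1}$ is a fixed vector and so has bounded
coordinates. Thus the matrix of $g_tS$ is
\[
\mathbf z\bigl(1+\tau(J+h\partial)\bigr)+O(\tau^2).
\]
By first order perturbation theory for the diagonal matrix
$\mathbf z$, its eigenvalues are
\begin{equation}\label{e:split}
z_i\bigl(1+\tau\eta+o(\tau)\bigr),
\end{equation}
where $\eta$ runs through the eigenvalues of the $i$th block of
$J+h\partial$. This block is tridiagonal with positive entries next to
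the diagonal, so its eigenvalues are real and distinct.

For small $t>0$ the numbers \eqref{e:split} are distinct and no two of
them are complex conjugate. As $g_tS$ is real, they are real. So
$g_t\in X_{>0}$ by Lemma~\ref{l:TP}(2). For small $t<0$, on the other
hand, $g_tS$ has a non-real eigenvalue unless all $d_i=1$.

Suppose there is a first $t_0>0$ with $g_{t_0}\notin X_{>0}$. By
Lemma~\ref{l:TP}(2), $g_{t_0}\in X_{\ge0}$, so $g_{t_0}S$ has a
multiple eigenvalue. Applying the above to $g_{t_0}$ shows that $g_tS$
has a non-real eigenvalue for $t$ slightly less than $t_0$. This
contradicts Lemma~\ref{l:TP}(1). Finally $1\in X_{\ge0}$ by
Lemma~\ref{l:TP}(3) and (4), so $X_{>0}$ is nonempty.
\end{proof}

\section{Proof of Theorem \ref{t:main}.(3)}

Let the parameters be admissible. The two notions of positivity can be
compared directly near the classical limit.

\begin{lem}\label{l:classical}
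Let $\ep>0$ and let the $a_s$ be distinct. Every $y\in\Y_{P,>0}$ with
sufficiently small $q$ is Schubert positive.
\end{lem}

\begin{proof}
Let $y_\nu\in\Y_{P,>0}$ be a sequence with $q\to0$. Give the
coefficient of $x^{d_i-r}$ in $p_i$ the weight $r$. The terms of top
weight in the equations $\Wr=A$ express $p_1\cdots p_N=x^n$, which has
only the trivial solution. So the sequence is bounded, and we may
assume that it has a limit $y_\infty$.

At $y_\infty$ we have $p_i=\prod_{s\in I_i}(x+a_s)$ for a partition
$I_1,\dots,I_N$ of $\{1,\dots,n\}$, and the $\phi_i$ are given by
Lemma~\ref{l:limit}. The $x^j\phi_i$ remain independent, as one sees by
evaluating a relation at the roots of $p_1$, then at those of $p_2$,
and so on. Hence they span a totally nonnegative flag. Its member of
dimension $n-n_m$ is annihilated by evaluation at $-a_s$ for every
$s\in I_1\cup\dots\cup I_m$. Now $b_j(-a_s)$ is positive for $j<s$ and
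zero for $j\ge s$. By (T4) we get $s\le n_m$. Therefore
\[
\delta(y_\infty)=\sum_{m=1}^k(a_1+\dots+a_{n_m}).
\]
This is the largest diagonal entry of the triangular matrix $C|_{q=0}$,
and it occurs only once. So for large $\nu$ the eigenvalue
$\delta(y_\nu)$ is the Perron--Frobenius eigenvalue.
\end{proof}

Fix $\ep>0$. Let $\mathcal Z_P$ be the space of pairs $(a,y)$ with $a$
admissible and $y$ a real point over $\Q_{>0}$. Denote its Schubert
positive and totally positive parts by $\mathcal Z_P^{Schub}$ and
$\mathcal Z_P^{tot}$. By parts (1) and (2) and the implicit function
theorem, $\mathcal Z_P^{Schub}$ is a connected component of
$\mathcal Z_P$. The set $\mathcal Z_P^{tot}$ is open by definition. It
is closed by Proposition~\ref{p:strata} and Lemma~\ref{l:TP}(2), since
the diagonal entries of $g(y)$ never vanish. Thus
\begin{equation}\label{e:meet}
\mathcal Z_P^{tot}\text{ contains }\mathcal Z_P^{Schub}
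\text{ as soon as the two sets meet.}
\end{equation}

\begin{prop}\label{p:Borel}
For $\ep>0$ we have $\Y_{B,>0}=\Y_{B,>0}^{Schub}$.
\end{prop}

\begin{proof}
Suppose first that the $a_s$ are distinct. Let $y\in\Y_{B,>0}$ and
$g=g(y)$. By Propositions~\ref{p:strata} and \ref{p:flow}, the $g_t$
with $t\ge0$ define a path $y_t$ in $\Y_{B,>0}$ starting at $y$.

In the Lagrange basis for the points $-a_s$, the matrix $g_t$ is
diagonal with entries $e^{-ta_s}g(-a_s)$. In this basis all principal
minors of $S$ are nonzero. Otherwise, for some index set $I$, a nonzero
$\phi\in V$ would vanish at the $n$ distinct points $-a_s$
($s\notin I$) and $h-a_s$ ($s\in I$). Hence $\tr\bigwedge^m(g_tS)$ has
the exact order $\exp(-t(a_{n-m+1}+\dots+a_n))$ as $t\to\infty$. The
eigenvalues of $g_tS$ are positive, so the product of the $m$ largest
has the same order. The $i$th smallest therefore has order $e^{-ta_i}$,
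and $\pi(y_t)\to0$. By Lemma~\ref{l:classical} the path enters the
component $\mathcal Z_B^{Schub}$. So $y$ is Schubert positive.

If some $a_s$ coincide, move them apart slightly while keeping the
polynomial $g$ fixed. By Lemma~\ref{l:TP}(2) it stays in $X_{>0}$. So
$(a,y)$ is a limit of points of the closed set $\mathcal Z_B^{Schub}$.
We have shown $\mathcal Z_B^{tot}\subset\mathcal Z_B^{Schub}$. The left
side is nonempty by Proposition~\ref{p:flow}, and \eqref{e:meet} gives
equality.
\end{proof}

To pass to the other parabolics we use an elementary observation.

\begin{lem}\label{l:top}
Let $f$ be a proper continuous map with finite fibers from a metric
space to a convex set $\mathcal C\subset\R^n$ with nonempty interior
$\mathcal C^\circ$. If $f\inv(\mathcal C^\circ)$ is dense and maps
bijectively onto $\mathcal C^\circ$, then $f$ is a homeomorphism.
\end{lem}

\begin{proof}
The map is closed. So it is surjective, and it is a homeomorphism over
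$\mathcal C^\circ$. Choose disjoint open neighborhoods of the points of
a fiber $f\inv(c)$. They cover the preimage of a small ball $U$ around
$c$. The connected set $f\inv(U\cap\mathcal C^\circ)$ meets each of
them by density. Hence the fiber is a single point.
\end{proof}

\begin{proof}[Proof of (3) and of Corollary~\ref{c:param} for $\ep>0$]
Consider the spectrum map from $X_{\ge0}$ to
$\{0<\lambda_1\le\dots\le\lambda_n\}$. It is proper with finite fibers
by Lemmas~\ref{l:Delta}(2) and \ref{l:TP}(2). It is bijective over the
interior by Propositions~\ref{p:strata} and \ref{p:Borel} and part (1).
The preimage of the interior is dense by Proposition~\ref{p:flow}. So
Lemma~\ref{l:top} proves the corollary.

By Proposition~\ref{p:strata} it follows that $\Y_{P,>0}$ has exactly
one point over each $q\in\Q_{>0}$, for every $P$. Lemma~\ref{l:classical}
then shows that $\mathcal Z_P^{tot}$ meets $\mathcal Z_P^{Schub}$, and
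by \eqref{e:meet} it contains that set. Both sets have one point over
each $(a,q)$, so they are equal. The remaining equality in (3) is part
of Proposition~\ref{p:strata}.
\end{proof}

\begin{proof}[Proof of (3) and of Corollary~\ref{c:param} for $\ep=0$]
By part (2), a Schubert positive point is a limit of Schubert positive
points with $\ep>0$. So its flag is totally nonnegative, and
$\Y^{Schub}_{P,>0}\subset\Y_{P,>0}$.

Let $y\in\Y_{P,>0}$. The monic polynomial $g(y)$ spans the line of
$F(y)$, so it has nonnegative coordinates in the Newton basis. We have
$A_j(-a_s)\ge0$ for all $j$ and $s$, and $g(y)$ is invertible. Hence
its diagonal is positive. Its column flag is $F(y)$, so
$g(y)\in X_{\ge0}$ by (T1). By Lemma~\ref{l:Delta}(3), the positive
multiples of the $g(y)$, with $y$ Schubert positive and $P$ arbitrary,
realize every value of $\Delta^0$ in
$\R_{>0}\times\R_{\ge0}^{n-1}$.

Next we show that $\Delta^0$ is injective on $X_{>0}$. Let $g$ be
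positive triangular, and put $\Delta_m=\Delta^0_m(g)$ and $\Delta_n=1$.
For small $\ep>0$ the matrix $gS$ is totally positive by
Lemma~\ref{l:TP}(4) and (T2). By (T3), Lemma~\ref{l:TP}(3) and the case
already proved, $g$ is a positive multiple of $g(y_\ep)$ for a Schubert
positive $y_\ep\in\Y_B(\ep,a)$. By Lemma~\ref{l:Delta}(1), the $m$th
smallest eigenvalue of $gS$ is asymptotic to
$h^{2m-1-n}\Delta_{m-1}/\Delta_m$ as $\ep\to0$. Thus
\[
q_m(y_\ep)\longrightarrow\Delta_{m-1}\Delta_{m+1}/\Delta_m^2 .
\]
By part (2), $y_\ep$ tends to the Schubert positive point $y_0$ over
this limit. So $g$ is a positive multiple of $g(y_0)$, and $\Delta_0$
determines the multiple.

The matrix $Z$ is bidiagonal with positive subdiagonal, so $e^{tZ}$ is
positive triangular for $t>0$. Hence $X_{>0}$ is dense in $X_{\ge0}$.
Lemmas~\ref{l:Delta}(2) and \ref{l:top} now prove the corollary. In
particular every element of $X_{\ge0}$ is a positive multiple of
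$g(y')$ for some parabolic and some Schubert positive point $y'$. If
$g(y)\in X_{\ge0}$, then $g(y)=g(y')$ because both are monic, and the
Euclidean algorithm gives $y=y'$. This completes the proof.
\end{proof}

\end{document}
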